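# A direct proof that every coaction has a maximalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Echterhoff, Kaliszewski and Quigg that every nondegenerate coaction of a locally compact group has a maximalization, unique up to isomorphism. Beyond the defining properties of crossed products, the only theorem used is the Stone–von Neumann theorem. Maximality and the isomorphism of crossed products both follow from one identity, which comes from the change of variables $(s,t)\mapsto(st,t^{-1})$.

## 1. Introduction

Let $G$ be a locally compact group, and put $S=C^*(G)$ and $K=\mathcal K(L^2(G))$. Let $\lambda$ and $\rho$ be the regular representations of $G$, and let $M$ be the representation of $C_0(G)$ by multiplication operators. For a coaction $(A,\delta)$ of $G$, put

$$\delta_\lambda=(\mathrm{id}\otimes\lambda)\delta,\qquad D_A=A\rtimes_\delta G\rtimes_{\hat\delta}G,$$

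where the second crossed product is the full one. The coaction is *maximal* if the canonical map

$$\Phi_A=\delta_\lambda\times(1\otimes M)\times(1\otimes\rho)\colon D_A\to A\otimes K$$

is an isomorphism. A *maximalization* of $(A,\delta)$ is a maximal coaction $(B,\epsilon)$ with an equivariant surjection $q\colon B\to A$ such that $q\rtimes G\colon B\rtimes_\epsilon G\to A\rtimes_\delta G$ is an isomorphism.

**Theorem** ([EKQ, Theorem 3.3]). *Every nondegenerate coaction $(A,\delta)$ has a maximalization. If $(C_1,\eta_1,\theta_1)$ and $(C_2,\eta_2,\theta_2)$ are two maximalizations, there is an equivariant isomorphism $\chi\colon C_1\to C_2$ with $\theta_2\chi=\theta_1$.*

We prove this in full, with no countability or unimodularity assumption.

### Earlier proofs

I know of three.

1. Echterhoff, Kaliszewski and Quigg [EKQ] perturb the double dual coaction on $D_A$ by a cocycle and pass to a corner. For maximality they prove that dual coactions are maximal, using Imai–Takai duality, and that maximality is Morita invariant. To compare the crossed products they use normalizations and Katayama duality.

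2. Fischer [F] replaces the corner by the relative commutant of a copy of $K$, so that $D_A\cong B\otimes K$. This is the simplest earlier proof I know. I compare with its specialization to groups by Kaliszewski, Omland and Quigg [KOQ2, §§2–4]; see also [BKQT]. It still uses the cocycle perturbation, the maximality of dual coactions and Morita invariance [KOQ2, Lemmas 3.1 and 3.2]. The crossed products are compared by a separate argument, using their behaviour under cocycle perturbation and stabilization.

3. Buss and Echterhoff [BE1] deduce existence from a more general Landstad duality theorem, which rests on their theory of generalized fixed-point algebras for weakly proper actions.

### What is new

We keep Fischer's splitting $D_A=B\otimes K$, which any maximalization must satisfy. What is new is the proof that it yields a maximalization.

Let $\kappa\colon A\to\mathcal M(B\otimes K)$ be the canonical map into the multipliers of $D_A$. A universal property of $\kappa$ defines both $q$ and $\epsilon$. We then prove directly that

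$$\epsilon_\lambda=\kappa\circ q. \tag{$*$}$$

This identity gives an inverse for $q\rtimes G$. It also says that $\Phi_B$ is the map $q\rtimes G\rtimes G$, so maximality needs no further argument. The identity is implicit in the finished theory (compare [BE2, §3]). The simplification comes from proving it first.

The proof uses no Imai–Takai, Katayama or Landstad duality. It also uses no dual coactions, cocycle perturbations, Morita equivalence or normalizations, and it does not need the faithfulness of the regular representation of $A\rtimes_\delta G$.

The uniqueness argument follows the idea of [EKQ] and [F]. It gives Fischer's universal property at no extra cost. The uniqueness clause of that property, where [BKQT] found and filled a gap, follows from $(*)$ in one line.

## 2. Definitions and tools

Tensor products are minimal, $[\,\cdot\,]$ denotes closed linear span, and subscripts such as $W_{23}$ indicate tensor legs. A *morphism* $A\to C$ is a nondegenerate $*$-homomorphism $A\to\mathcal M(C)$. Morphisms extend to multiplier algebras, and so can be composed and tensored. A surjection or isomorphism $A\to C$ has image exactly $C$.

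Let $u\colon G\to\mathcal M(S)$ be the canonical map. Let $w\in\mathcal M(C_0(G)\otimes S)$ be the function $t\mapsto u_t$, and let $\delta_G\colon S\to S\otimes S$ be given by $\delta_G(u_t)=u_t\otimes u_t$. A (nondegenerate) *coaction* is an injective morphism $\delta\colon A\to A\otimes S$ such that

$$(\delta\otimes\mathrm{id})\delta=(\mathrm{id}\otimes\delta_G)\delta,\qquad[\delta(A)(1\otimes S)]=A\otimes S.$$

A morphism $\theta\colon(C,\eta)\to(A,\delta)$ is *equivariant* if $\delta\theta=(\theta\otimes\mathrm{id})\eta$.

**Crossed products** (see [EKQR, Appendix A]). Morphisms $\pi\colon A\to E$ and $\mu\colon C_0(G)\to E$ form a *covariant pair* if

$$(\pi\otimes\mathrm{id})\delta(a)=\operatorname{Ad}\big((\mu\otimes\mathrm{id})(w)\big)(\pi(a)\otimes1)\qquad(a\in A).$$

The crossed product $A\rtimes_\delta G$ carries the universal covariant pair $(j_A,j_G)$, and it equals $[j_A(A)j_G(C_0(G))]$. The dual action fixes $j_A(A)$ and acts on $j_G(C_0(G))$ by right translation.

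Consequently, morphisms $D_A\to E$ correspond to *triples* $(\pi,\mu,U)$ in which

- $(\pi,\mu)$ is a covariant pair;
- $U$ is a strictly continuous unitary representation of $G$ in $\mathcal M(E)$ that commutes with $\pi(A)$;
- $U_s\mu(f)U_s^*=\mu(f(\,\cdot\,s))$ for $s\in G$ and $f\in C_0(G)$.

The universal triple $(k_A,k_{C_0},k_G)$ satisfies $D_A=[k_A(A)\,k_{C_0}(C_0(G))\,k_G(S)]$.

An equivariant morphism $\theta\colon C\to A$ induces $\theta\rtimes G$, given by the pair $(j_A\theta,j_G)$. It also induces $\theta\rtimes G\rtimes G\colon D_C\to D_A$, given by the triple $(k_A\theta,k_{C_0},k_G)$. If the first is an isomorphism, so is the second.

**Stone–von Neumann theorem.** *For the action of $G$ on $C_0(G)$ by right translation, $M\times\rho$ is an isomorphism of $C_0(G)\rtimes G$ onto $K$.* See [W, Theorem 4.24] for the equivalent left-handed form.

We also need some standard facts about matrix units (compare [KOQ1] and [BKQT, Appendix A]). Call a morphism $\pi\colon A\to C\otimes K$ *spanning* if $[\pi(A)(1\otimes K)]=C\otimes K$. By taking adjoints, the two factors may be written in either order.

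**Lemma 1.**

(a) *If $X\subseteq\mathcal M(C)$ is a closed subspace with $[X\otimes K]=C\otimes K$, then $X=C$.*

(b) *(Cancellation.) If $\pi\colon A\to C\otimes K$ is spanning, then a morphism $\psi\colon C\to E$ is determined by $(\psi\otimes\mathrm{id})\pi$.*

(c) *A morphism $\Psi\colon B\otimes K\to C\otimes K$ with $\Psi(1\otimes k)=1\otimes k$ for all $k\in K$ equals $\psi\otimes\mathrm{id}$ for a morphism $\psi\colon B\to C$. If $\Psi$ is an isomorphism, so is $\psi$.*

(d) *For any morphism $\iota\colon K\to D$ there are a $C^*$-algebra $B$ and an isomorphism $B\otimes K\cong D$ carrying $1\otimes k$ to $\iota(k)$.*

*Proof.* Fix matrix units $e_{ij}$ for $K$ and an index $0$.

(a) Compress both sides by $1\otimes e_{00}$.

(b) The given map determines $\psi\otimes\mathrm{id}$ on every product $\pi(a)(1\otimes k)$.

(c) A multiplier of $C\otimes K$ that commutes with all $1\otimes e_{ij}$ lies in $\mathcal M(C)\otimes1$. So $\Psi(b\otimes1)=\psi(b)\otimes1$ for a $*$-homomorphism $\psi$. Apply (a) to $[\psi(B)C]$ for nondegeneracy, and to $\psi(B)$ for the last claim.

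(d) Put $f_{ij}=\iota(e_{ij})$ and $B=f_{00}Df_{00}$. For a finite index set $I$, put $f_I=\sum_{i\in I}f_{ii}$. The map $b\otimes e_{ij}\mapsto f_{i0}bf_{0j}$ takes the $I\times I$ matrices over $B$ isomorphically onto $f_IDf_I$. Since $f_I\to1$ strictly, it extends to the required isomorphism. ∎

## 3. Admissible morphisms

Let $W=(M\otimes\mathrm{id})(w)\in\mathcal M(K\otimes S)$. It acts on $\xi\in C_c(G,S)\subseteq L^2(G)\otimes S$ by $(W\xi)(t)=u_t\xi(t)$. The equalities $t(s^{-1}t)^{-1}=s=t^{-1}(ts)$ give the familiar relations

$$W(\lambda_s\otimes1)W^*=\lambda_s\otimes u_s,\qquad W^*(\rho_s\otimes1)W=\rho_s\otimes u_s. \tag{1}$$

Define a morphism $R\colon K\to K\otimes S$ by $R(x)=W(x\otimes1)W^*$. Let $L\colon K\to S\otimes K$ be $R$ followed by the flip. Writing $1_G$ for the trivial representation, we have

$$(\mathrm{id}\otimes L)L=(\delta_G\otimes\mathrm{id})L,\qquad(L\otimes\mathrm{id})R=(\mathrm{id}\otimes R)L,\qquad(1_G\otimes\mathrm{id})L=\mathrm{id}. \tag{2}$$

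Indeed, each side of the first two identities places $x$ in the $K$-leg and conjugates it by the operator of multiplication by $t\mapsto u_t\otimes u_t$, whose values lie in the two $S$-legs. The third identity holds because $1_G(u_t)=1$.

Let $(A,\delta)$ be a coaction. Call a morphism $\pi\colon A\to C\otimes K$ *admissible* if $(\pi,1\otimes M,1\otimes\rho)$ is a triple. Explicitly, this means:

- **(A1)** $\pi(A)$ commutes with $1\otimes\rho_s$ for all $s\in G$;
- **(A2)** $(\pi\otimes\mathrm{id})\delta=(\mathrm{id}\otimes R)\pi$.

**Lemma 2.** *For every coaction $(A,\delta)$, the morphism $\delta_\lambda$ is admissible and spanning, and*

$$(\delta\otimes\mathrm{id})\delta_\lambda=(\mathrm{id}\otimes L)\delta_\lambda. \tag{3}$$

*Proof.* Condition (A1) holds because $\lambda$ and $\rho$ commute. By (1), $R\lambda=(\lambda\otimes\mathrm{id})\delta_G$ and $L\lambda=(\mathrm{id}\otimes\lambda)\delta_G$. So (A2) and (3) follow by applying $\lambda$ to the second and to the third leg, respectively, of the coaction identity. Finally, since $K=[\lambda(S)K]$,

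$$[\delta_\lambda(A)(1\otimes K)]=\big[(\mathrm{id}\otimes\lambda)\big(\delta(A)(1\otimes S)\big)(1\otimes K)\big]=A\otimes K.\qquad∎$$

Part (b) of the next lemma is the key step.

**Lemma 3.** *Let $\pi\colon A\to C\otimes K$ be admissible, and put $\pi'=(\mathrm{id}\otimes L)\pi\colon A\to(C\otimes S)\otimes K$. Then*

(a) *$\pi'$ is admissible;*

(b) *$(\mathrm{id}\otimes\lambda\otimes\mathrm{id})\pi'=(\pi\otimes\mathrm{id})\delta_\lambda$ as morphisms $A\to C\otimes K\otimes K$.*

*Proof.* (a) By (A1) and (1), $\pi(a)\otimes1$ commutes with $1\otimes W^*(\rho_s\otimes1)W$. Hence $(\mathrm{id}\otimes R)\pi(a)$ commutes with $1\otimes\rho_s\otimes1$. Flipping the last two legs gives (A1) for $\pi'$. By (A2) for $\pi$ and (2),

$$(\pi'\otimes\mathrm{id})\delta=\big(\mathrm{id}\otimes(L\otimes\mathrm{id})R\big)\pi=\big(\mathrm{id}\otimes(\mathrm{id}\otimes R)L\big)\pi=(\mathrm{id}_{C\otimes S}\otimes R)\pi'.$$

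This is (A2) for $\pi'$.

(b) Let $F$ be the flip unitary on $L^2(G\times G)$. Let $Y=(\mathrm{id}\otimes\lambda)(W)$, so that $(Y\xi)(s,t)=\xi(s,s^{-1}t)$. By (A2), the right side of (b) sends $a$ to $Y_{23}\,\pi(a)_{12}\,Y_{23}^*$. The left side sends $a$ to the conjugate of this element by $F_{23}$. So we must show that $\pi(a)_{12}$ commutes with $(Y^*FY)_{23}$.

For $\xi\in C_c(G\times G)$,

$$(Y^*FY\xi)(s,t)=(FY\xi)(s,st)=(Y\xi)(st,s)=\xi(st,t^{-1}).$$

Thus $Y^*FY=V(1\otimes J)$, where, with $\Delta$ the modular function, $V$ and $J$ are the unitaries

$$(V\xi)(s,t)=\Delta(t)^{1/2}\xi(st,t),\qquad(J\zeta)(t)=\Delta(t)^{-1/2}\zeta(t^{-1}).$$

Clearly $\pi(a)_{12}$ commutes with $1\otimes1\otimes J$. The unitary $V_{23}$ is the image under $\mathrm{id}\otimes\mathrm{id}\otimes M$ of the function $t\mapsto1\otimes\rho_t$, viewed as a multiplier of $C\otimes K\otimes C_0(G)$. So $\pi(a)_{12}$ also commutes with $V_{23}$, by (A1). ∎

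## 4. Existence

Fix a coaction $(A,\delta)$.

**Step 1. Definition of $B$, $q$ and $\epsilon$.** By the Stone–von Neumann theorem, the pair $(k_{C_0},k_G)$ defines a morphism $K\to D_A$. By Lemma 1(d) we may therefore identify

$$D_A=B\otimes K,\qquad k_{C_0}=1\otimes M,\qquad k_G=1\otimes\rho.$$

Then $\kappa:=k_A\colon A\to B\otimes K$ is admissible and spanning.

Any admissible $\pi\colon A\to C\otimes K$ gives a morphism $D_A\to C\otimes K$ that carries $\kappa$ to $\pi$. This morphism fixes $1\otimes M$ and $1\otimes\rho$, and hence each $1\otimes k$. By Lemma 1(c), $\pi=(\psi\otimes\mathrm{id})\kappa$ for some morphism $\psi\colon B\to C$.

Apply this to $\delta_\lambda$ and to $(\mathrm{id}\otimes L)\kappa$, which are admissible by Lemmas 2 and 3(a). We get morphisms $q\colon B\to A$ and $\epsilon\colon B\to B\otimes S$ with

$$(q\otimes\mathrm{id})\kappa=\delta_\lambda,\qquad(\epsilon\otimes\mathrm{id})\kappa=(\mathrm{id}\otimes L)\kappa. \tag{4}$$

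Below, to *cancel* $\kappa$ means to apply Lemma 1(b).

**Step 2. $\epsilon$ is a coaction.** By (4) and (2),

$$\begin{aligned}
\big((\epsilon\otimes\mathrm{id})\epsilon\otimes\mathrm{id}_K\big)\kappa
&=\big(\mathrm{id}_B\otimes(\mathrm{id}\otimes L)L\big)\kappa\\
&=\big(\mathrm{id}_B\otimes(\delta_G\otimes\mathrm{id})L\big)\kappa
=\big((\mathrm{id}\otimes\delta_G)\epsilon\otimes\mathrm{id}_K\big)\kappa.
\end{aligned}$$

Cancelling $\kappa$ gives the coaction identity. Likewise $\big((\mathrm{id}\otimes1_G)\epsilon\otimes\mathrm{id}_K\big)\kappa=\kappa$. So $(\mathrm{id}\otimes1_G)\epsilon=\mathrm{id}$, and $\epsilon$ is injective.

Let $X=[\epsilon(B)(1\otimes S)]$. Since $B\otimes K=[(1\otimes K)\kappa(A)]$, equation (4) gives

$$[X\otimes K]=\big[(1\otimes1\otimes K)\cdot(\mathrm{id}\otimes L)\kappa(A)\cdot(1\otimes S\otimes1)\big].$$

Flip the last two legs. By (A2), the right side becomes

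$$\big[(1\otimes K\otimes1)\cdot(\kappa\otimes\mathrm{id})\big(\delta(A)(1\otimes S)\big)\big]=[(1\otimes K)\kappa(A)]\otimes S=B\otimes K\otimes S.$$

Hence $X=B\otimes S$, by Lemma 1(a).

**Step 3. $q$ is an equivariant surjection.** Both $\kappa$ and $\delta_\lambda$ are spanning, so (4) gives $(q\otimes\mathrm{id})(B\otimes K)=A\otimes K$. Hence $q(B)=A$, by Lemma 1(a). By (4) and (3),

$$(\delta q\otimes\mathrm{id}_K)\kappa=(\delta\otimes\mathrm{id})\delta_\lambda=(\mathrm{id}\otimes L)\delta_\lambda=(q\otimes L)\kappa=\big((q\otimes\mathrm{id})\epsilon\otimes\mathrm{id}_K\big)\kappa.$$

Cancelling $\kappa$ gives $\delta q=(q\otimes\mathrm{id})\epsilon$.

**Step 4. The identity $(*)$.** By (4) and Lemma 3(b),

$$(\epsilon_\lambda\otimes\mathrm{id}_K)\kappa=(\mathrm{id}\otimes\lambda\otimes\mathrm{id})(\mathrm{id}\otimes L)\kappa=(\kappa\otimes\mathrm{id})\delta_\lambda=(\kappa q\otimes\mathrm{id}_K)\kappa.$$

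Cancelling $\kappa$ gives $\epsilon_\lambda=\kappa q$.

**Step 5. $q\rtimes G$ is an isomorphism.** It is surjective because $q$ is.

Let $(j_B,j_G)$ be the universal covariant pair of $(B,\epsilon)$. Applying $\mathrm{id}\otimes\lambda$ to its covariance relation shows that $j_B(b)\otimes1$ is unitarily conjugate to $(j_B\otimes\mathrm{id})\epsilon_\lambda(b)$. By $(*)$, the latter is zero when $q(b)=0$. Hence $j_B=jq$ for a morphism $j\colon A\to B\rtimes_\epsilon G$.

The pair $(j,j_G)$ is covariant for $\delta$, because $q$ is onto and $(j\otimes\mathrm{id})\delta q=(j_B\otimes\mathrm{id})\epsilon$. The composite $(j\times j_G)\circ(q\rtimes G)$ fixes every $j_B(b)j_G(f)$. So it is the identity, and $q\rtimes G$ is injective.

**Step 6. $\epsilon$ is maximal.** By Step 5, the map

$$q\rtimes G\rtimes G\colon D_B\to D_A=B\otimes K$$

is an isomorphism. Its triple is $(\kappa q,1\otimes M,1\otimes\rho)$. By $(*)$, this is the triple defining $\Phi_B$. So $\Phi_B$ is an isomorphism.

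Thus $(B,\epsilon,q)$ is a maximalization of $(A,\delta)$. ∎

## 5. Uniqueness

Keep $B$, $\epsilon$, $q$ and $\kappa$ as above.

**Proposition 4** (Fischer's universal property). *Let $(C,\eta)$ be a maximal coaction and let $\theta\colon C\to A$ be an equivariant morphism. There is a unique equivariant morphism $\psi\colon C\to B$ with $q\psi=\theta$. If $\theta\rtimes G$ is an isomorphism, so is $\psi$.*

*Proof.* The morphism

$$(\theta\rtimes G\rtimes G)\circ\Phi_C^{-1}\colon C\otimes K\to D_A=B\otimes K$$

fixes $1\otimes M$ and $1\otimes\rho$, and it carries $\eta_\lambda$ to $\kappa\theta$. By Lemma 1(c) it equals $\psi\otimes\mathrm{id}$ for a morphism $\psi\colon C\to B$, which is an isomorphism if $\theta\rtimes G$ is. We have

$$(\psi\otimes\mathrm{id})\eta_\lambda=\kappa\theta. \tag{5}$$

Using (4), (5), the equivariance of $\theta$, and (3) for $\eta$, we obtain

$$(q\psi\otimes\mathrm{id})\eta_\lambda=\delta_\lambda\theta=(\theta\otimes\mathrm{id})\eta_\lambda,$$

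$$(\epsilon\psi\otimes\mathrm{id})\eta_\lambda=(\mathrm{id}\otimes L)\kappa\theta=(\psi\otimes L)\eta_\lambda=\big((\psi\otimes\mathrm{id})\eta\otimes\mathrm{id}\big)\eta_\lambda.$$

By Lemma 2, $\eta_\lambda$ is spanning, so we may cancel it. This gives $q\psi=\theta$ and $\epsilon\psi=(\psi\otimes\mathrm{id})\eta$.

If $\psi'$ is another equivariant morphism with $q\psi'=\theta$, then $(*)$ gives

$$(\psi'\otimes\mathrm{id})\eta_\lambda=\epsilon_\lambda\psi'=\kappa q\psi'=\kappa\theta.$$

Comparing with (5) and cancelling $\eta_\lambda$ gives $\psi'=\psi$. ∎

Now let $(C_i,\eta_i,\theta_i)$, for $i=1,2$, be maximalizations of $(A,\delta)$. Proposition 4 gives equivariant isomorphisms $\psi_i\colon C_i\to B$ with $q\psi_i=\theta_i$. Then $\chi=\psi_2^{-1}\psi_1$ is an equivariant isomorphism with $\theta_2\chi=\theta_1$. This completes the proof of the Theorem. ∎
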